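\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cp}[1]{[\![#1]\!]}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dg}[1]{\mathbf{#1}}
\newcommand{\Tur}{\mathrm{T}}
\newcommand{\DNC}{\mathrm{DNC}}
\newcommand{\DNRz}{\mathsf{DNR}_0}
\newcommand{\WWKLz}{\mathsf{WWKL}_0}
\newcommand{\WKLz}{\mathsf{WKL}_0}
\newcommand{\Am}[1]{\textup{(Am$_{#1}$)}}
\newcommand{\Sp}[1]{\textup{(Sp$_{#1}$)}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Randomness, PA degrees and iterated minimal covers}
\author{Claude}
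\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starting from~$\dg 0$ and passing repeatedly to minimal covers, one can reach a Turing degree computing a Martin-L\"of random real in two steps, and a PA degree in three. Both numbers are optimal. As a consequence, some $\w$-model of weak K\"onig's lemma is generated by a maximal chain of degrees of order type~$\w$.
\end{abstract}

\maketitle

\section{Introduction}

Turing incomparability separates the principle $\DNRz$ from the compactness principles above it. Ku\v{c}era and Slaman~\cite{KS} proved that each noncomputable member of a Scott set (an $\w$-model of $\WKLz$) is incomparable with some other member, and Conidis~\cite{Conidis} extended this to $\w$-models of $\WWKLz$; see also Westrick~\cite{Westrick}. On the other side, Cai, Greenberg and McInerney~\cite{CGM} built an $\w$-model of $\DNRz$ whose degrees form a chain of order type~$\w$. Their model is obtained from~$\dg 0$ by taking one minimal cover after another. A model of $\WWKLz$ cannot consist of such a chain, but this leaves open whether it can be generated by one. The underlying question is how much can be computed after finitely many minimal covers.

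A degree $\dg b>\dg a$ is a \emph{minimal cover} of~$\dg a$ if no degree lies strictly between them. A degree~$\dg b$ is \emph{$n$-minimal} if there is a chain $\dg 0=\dg a_0<\dg a_1<\dots<\dg a_n=\dg b$ in which each degree is a minimal cover of the preceding one. By an argument of Jockusch and Soare~\cite{JS}, no such degree bounds a nonzero c.e.\ degree. Already one step gives some strength: Kumabe constructed a minimal degree which computes a diagonally noncomputable (DNC) function (see~\cite{KL}), and Liu~\cite{Liu26} recently found a real of minimal degree and effective Hausdorff dimension~$1$. But no minimal degree computes a Martin-L\"of random real, since the two halves of a random real are incomparable. Cai showed that a second step adds power in terms of domination and jumps. He constructed $2$-minimal degrees which are array noncomputable~\cite{CaiANR}, not $\mathrm{GL}_2$~\cite{CaiGL}, and generalised high~\cite{CaiGH}. As far as we know, it was open whether any number of steps can produce a random real, let alone a completion of Peano arithmetic.

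We determine the exact number of steps for the problems underlying $\DNRz$, $\WWKLz$ and $\WKLz$. The first item below is Kumabe's theorem.

\begin{theorem}\label{thm:main}
The least~$n$ for which some $n$-minimal degree computes
\begin{enumerate}
\item a DNC function is~$1$;
\item a Martin-L\"of random real is~$2$;
\item a completion of Peano arithmetic is~$3$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
There are degrees $\dg 0=\dg a_0<\dg a_1<\cdots$, each a minimal cover of the preceding one, such that $\dg a_{3n+3}$ is PA relative to~$\dg a_{3n}$ for all~$n$. Hence the degrees of some Scott set contain a cofinal maximal chain of order type~$\w$.
\end{corollary}

The lower bound in~(3) comes from a restriction on the way in which a minimal cover can enter the PA degrees. It also shows that no array computable PA degree, and so no hyperimmune-free one, is $n$-minimal for any~$n$.

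\begin{theorem}\label{thm:lower}
If a PA degree is a minimal cover of a degree~$\dg a$ which is not PA, then~$\dg a$ is array noncomputable.
\end{theorem}

The proof has three independent parts. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. The construction for random reals is in Section~\ref{sec:random}, and the construction for PA degrees is in Section~\ref{sec:PA}. Section~\ref{sec:final} combines them.

\subsection{Notation and conventions}

We refer to~\cite{DH} for background. Let $J(e)=\varphi_e(e)$, and let $\DNC_2$ be the $\Pi^0_1$ class of all $x\in 2^\w$ which disagree with~$J$ wherever~$J$ is defined. A degree is PA if and only if it computes a member of $\DNC_2$, and it then computes a member of every nonempty $\Pi^0_1$ subclass of~$2^\w$. We write~$\lambda$ for the fair-coin measure on any finite power of~$2^\w$. Finite objects are identified with their codes.

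For a binary string~$s$ let $[s]$ be the set of reals extending~$s$, and for a finite set~$D$ of binary strings let $[D]=\bigcup_{s\in D}[s]$. If~$\s$ is a finite or infinite sequence of such sets, let $\cp\s=\bigcap_i[\s(i)]$. We say that~$\s$ \emph{captures} a real if the real lies in~$\cp\s$, and that it captures a tuple if it captures each entry.

A Turing functional is a monotone computable map from tuples of finite sequences to binary strings, extended to infinite arguments by taking unions. If~$\mu$ is finite and $x\in 2^\w$ then $\Psi(\mu,\s,x)$ means $\Psi(\mu,\s,x\rest|\mu|)$. Two sequences \emph{split}, written $y\perp y'$, if they are incomparable. We will use the following observation twice:
\begin{equation}\label{eq:short}
\text{if $y\perp y'$ and $z$ is comparable with extensions of both, then $|z|<|y|$.}
\end{equation}

\subsection{Compactness and splittings}

\begin{lemma}\label{lem:decode}
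Let~$\mathcal C$ be a computably bounded $\Pi^0_1(A)$ class, let $X\in\mathcal C$, and suppose that $Y=\Phi(A,X)$ is total.
\begin{enumerate}
\item If $\Phi(A,x)=Y$ for all $x\in\mathcal C$, then $Y\le_\Tur A$.
\item If $\Phi(A,x)\perp Y$ for all $x\in\mathcal C\setminus\{X\}$, then $X\le_\Tur A\oplus Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~(1), compactness lets~$A$ enumerate the strings~$y$ such that $\Phi(A,x)\succeq y$ for all $x\in\mathcal C$. In~(2), $\{X\}$ is a computably bounded $\Pi^0_1(A\oplus Y)$ class.
\end{proof}

To obtain splittings we colour the possible outputs of a functional at random, as Liu does for bushy trees~\cite[Lemma~2.11]{Liu26}. In Section~\ref{sec:PA} this needs a weak form of a theorem of Frankl (see~\cite{Frankl}), for which we include a proof.

\begin{lemma}\label{lem:frankl}
Let~$\mathcal E$ be a family of subsets of a finite set, any three of which (not necessarily distinct) have at least~$t$ common points. Then a uniformly random subset contains a member of~$\mathcal E$ with probability at most $2^{-t/3}$.
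\end{lemma}

\begin{proof}
Let~$\mathcal U$ be the upward closure of~$\mathcal E$, and let $\pi>0$ be the probability in question. Reveal a uniformly random member of~$\mathcal U$ one point at a time, and let~$p_i$ be the conditional probability that it contains the $i$th point. With~$H$ the binary entropy function, the chain rule gives $\sum_i\mathbb E(1-H(p_i))=\log_2(1/\pi)$.

Now reveal three such members simultaneously. If their conditional probabilities at some point are $p,p',p''$, couple the three choices so that all of them contain the point with probability $(p+p'+p''-2)^+$. This is at most $(p-\frac23)^++(p'-\frac23)^++(p''-\frac23)^+$, and
\[
(p-\tfrac23)^+\le 2(p-\tfrac12)^2\le 1-H(p).
\]
So the expected size of the intersection is at most $3\log_2(1/\pi)$. It is at least~$t$.
\end{proof}

\subsection{The plan}

In both constructions the top step adds a real~$X$ over a sequence of clopen sets which captures~$X$. This sequence must also capture finitely many other reals, drawn from $\Pi^0_1$ classes. Such side conditions go back to Kumabe--Slaman forcing (see~\cite{SS}). We keep the other reals interchangeable with~$X$. As a result, a functional which cannot be made partial is forced to be either constant or injective on the captured reals near~$X$.

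For random reals, measure lets us discard the tuples which take too long to split, and the capturing sequence can be given minimal degree. For PA degrees, Theorem~\ref{thm:lower} says that very long waits are unavoidable. We therefore put one more real below the capturing sequence. While the relevant part of the capturing sequence waits, this real continues to split by describing an irrelevant part. This device is in the spirit of the tree systems of~\cite{CaiANR,CGM}.

\section{Minimal covers of array computable degrees}\label{sec:lower}

For a set~$A$ let $F^A(n)$ be the time at which the enumeration of $A'\rest n$ settles, and let $F=F^\emptyset$. The function~$F^A$ has an $A$-computable approximation $F^A_s$ which is nondecreasing in~$s$. We use two results of Downey, Jockusch and Stob~\cite{DJS}. First, a degree is array computable if and only if~$F$ dominates every function that it computes. Second, in relativised form, if $B\ge_\Tur A$ computes a function not dominated by~$F^A$, then~$B$ computes a real which is $1$-generic relative to~$A$. Joining~$A$ with one half of such a real gives a degree strictly between~$A$ and~$B$. Hence
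\begin{equation}\label{eq:dom}
\text{if $B$ is a minimal cover of $A$, then $F^A$ dominates every $B$-computable function.}
\end{equation}
In particular, minimal degrees are array computable.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that~$A$ is array computable and not of PA degree, and that~$B$ is a minimal cover of~$A$ of PA degree.

Define a partial computable function~$\zeta$ as follows. On input $(a,b)$, search for~$s$ such that $b<F_s(a)$ or $J_s(b)$ converges. If $J_s(b)$ converges, output the least bit different from it, and otherwise output~$0$. Then:
\begin{itemize}
\item $\zeta(a,b)$ is defined whenever $b<F(a)$;
\item for each~$a$, every element of~$2^\w$ extending the column $\zeta(a,\cdot)$ differs finitely from a member of $\DNC_2$.
\end{itemize}
Let~$P$ be the $\Pi^0_1$ class of total $\{0,1\}$-valued extensions of~$\zeta$. We build an $A$-computable function $v\colon\w\to\w^2\cup\{*\}$ and consider the reals $Z\circ v$ for $Z\in P$, where $Z(*)=0$. The argument is a form of Sacks's preservation strategy.

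Given $v\rest s$, let $\ell(e,s)$ be the largest $n\le s$ for which some total~$Z$ extending $\zeta_s$ has the following property. For every $m<n$, the computation $\Phi_e(A\oplus(Z\circ v)\rest s;m)$ halts within~$s$ steps, queries $Z\circ v$ only below $F^A_s(m)$, and outputs a bit which differs from $J_s(m)$ if the latter is defined. Stage~$s$ is \emph{$e$-expansionary} if $\ell(e,s)>\ell(e,t)$ for all $t<s$.

Strategy~$i$ starts at stage~$i$, and restarts at the beginning of every later stage which is $e$-expansionary for some $e\le i$. It acts at the stages $s=\seq{i,m}$. Suppose that at such a stage its most recent start was at stage~$a$, and that since then it has listed $(a,0),\dots,(a,b-1)$, at stages $t_0,\dots,t_{b-1}$. If for every $c<b$ the computation $\Phi_{i,s}(A;t_c)$ has converged to a bit which does not contradict $\zeta_s(a,c)$, then it \emph{lists} $(a,b)$ by setting $v(s)=(a,b)$. Otherwise $v(s)=*$.

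We show by induction on~$e$ that there are only finitely many $e$-expansionary stages, and that strategy~$e$ lists only finitely many pairs.

Suppose that there are infinitely many $e$-expansionary stages, and let $f(a)$ be the first one after~$a$. If a strategy $i\ge e$ lists $(a,b)$ at stage~$s$, then $b\le s<f(a)$. Since $f\le_\Tur A$, it is dominated by~$F$. Together with the induction hypothesis, this shows that all but finitely many listed pairs lie in the domain of~$\zeta$. So $Z\circ v\le_\Tur A$ for all $Z\in P$. Now let~$Z$ be a limit point of the witnesses for $\ell(e,s)$ at the $e$-expansionary stages. Then $Z\in P$. The computations on input~$m$ all query their second oracle below $F^A(m)$, so $\Phi_e(A\oplus(Z\circ v))$ is total and belongs to $\DNC_2$. This contradicts the assumption on~$A$.

Hence strategy~$e$ has a last start, say at stage~$a$. If it listed infinitely many pairs, then $c\mapsto\Phi_e(A;t_c)$ would be an $A$-computable extension of $\zeta(a,\cdot)$, which is again impossible. This completes the induction. It also shows that for some~$c$, either $\Phi_e(A;t_c)$ does not converge to a bit or it contradicts $\zeta(a,c)$. So $\Phi_e(A)\ne Z\circ v$ for every $Z\in P$.

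Finally, take $Z\in P$ computable from~$B$. Then $A<_\Tur A\oplus(Z\circ v)\le_\Tur B$, so $A\oplus(Z\circ v)\equiv_\Tur B$, and $\Phi_e(A\oplus(Z\circ v))\in\DNC_2$ for some~$e$. By~\eqref{eq:dom}, after changing the reduction on finitely many inputs, its use is bounded by~$F^A$. Then $\ell(e,s)$ tends to infinity, a contradiction.
\end{proof}

\section{A $2$-minimal degree computing a random real}\label{sec:random}

We construct a random real~$X$ and a sequence~$M$ of finite sets of binary strings which captures~$X$.

\subsection{The notion of forcing and the generic}

A \emph{box} is a finite product of cylinders, called its \emph{sides}. A \emph{scheme}~$T$ is a computable sequence $\seq{T_n,l_n}_{n\ge n_0}$, where the numbers~$l_n$ are increasing and:
\begin{itemize}
\item $T_n$ is a finite set of \emph{nodes}, which are sequences, all of the same length, of finite sets of binary strings;
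\item $T_{n_0}$ has a single element, the \emph{stem}, and each node in $T_{n+1}$ properly extends a node in~$T_n$;
\item for $\mu\in T_n$, the set $\cp\mu$ is a union of cylinders of length~$l_n$.
\end{itemize}
The set~$[T]$ of paths is a computably bounded $\Pi^0_1$ class. An \emph{$n$-box} is a box with at most~$n$ sides, each of length~$l_n$; repeated sides are permitted. A node captures a box if it captures all of its tuples.

Let $s_1,\dots,s_d$ be pairwise incomparable strings and let $Q\subseteq[s_1]\times\dots\times[s_d]$. A finite tuple of reals is \emph{allowed} if each entry lies in some~$[s_i]$, each~$[s_i]$ contains an entry, and every way of choosing one entry from each~$[s_i]$ gives an element of~$Q$.

\begin{definition}\label{def:rcond}
A \emph{condition} is a tuple $p=(T,s_1,\dots,s_d,Q)$ as above, where~$T$ is a scheme, $Q$ is a $\Pi^0_1$ class of positive measure, every element of~$Q$ is captured by some path of~$T$, and:
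\begin{itemize}
\item[$(\dagger)$] Suppose that $\mu\in T_n$ captures an $n$-box~$B$. Call $\nu\in T_{n+1}$ a \emph{$B$-successor} of~$\mu$ if $\nu\succ\mu$ and $\cp\nu$ is contained in the union of the sides of~$B$. Then the allowed tuples in~$B$ which are captured by no $B$-successor of~$\mu$ have measure at most $2^{-n}\lambda(B)$.
\end{itemize}
We call the~$s_i$ the sides of~$p$. A condition~$q$ \emph{extends}~$p$ if $[T^q]\subseteq[T^p]$, every $q$-allowed tuple is $p$-allowed, every side of~$q$ extends a side of~$p$, and $s^q_1\succeq s^p_1$.
\end{definition}

For a first condition, let $l_n=n$ for $n\ge1$, and let~$T_n$ consist of all sequences $(D_1,\dots,D_n)$ with $D_1=\{0,1\}$ and $D_i\subseteq\{0,1\}^i$. Let $d=1$, let~$s_1$ be empty, and let~$Q$ be a $\Pi^0_1$ class of positive measure containing only random reals. We work below this condition.

For a node~$\mu$ let $K(\mu)$ be the set of allowed tuples captured by some path extending~$\mu$. In each dimension this is a $\Pi^0_1$ class.

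\begin{lemma}\label{lem:loss}
Suppose that $\mu\in T_n$ captures an $n$-box~$B$. Outside a set of measure $2^{1-n}\lambda(B)$, every allowed tuple in~$B$ belongs to $K(\nu)$ for some $B$-successor~$\nu$ of~$\mu$.
\end{lemma}

\begin{proof}
Divide~$B$ into $(n+1)$-boxes. For each one which is captured by a $B$-successor, choose such a successor, apply~$(\dagger)$ to it, and continue in the same way. The total measure of the allowed tuples lost is at most $\sum_{m\ge n}2^{-m}\lambda(B)$.
\end{proof}

Suppose that $P\subseteq K(\mu)$ is a $\Pi^0_1$ class of $k$-tuples of positive measure. There is a box, as small as we like, in which~$P$ has positive measure, and whose sides are pairwise disjoint and each contained in some~$[s_i]$. Take these sides, the part of~$P$ in this box, and the part of~$T$ above~$\mu$. After reordering the coordinates if necessary, this is a condition~$q$ extending~$p$. Indeed, a choice of one entry from each~$[s_i]$ in a $q$-allowed tuple is part of an element of~$P$, and so lies in~$Q$. Thus $q$-allowed tuples are $p$-allowed, and~$(\dagger)$ is inherited. We say that~$q$ is obtained by \emph{localising} to~$\mu$ and~$P$.

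By localising, we see that a sufficiently generic descending sequence $\seq{p_j}$ determines a unique $M\in\bigcap_j[T^{p_j}]$ and a real $X=\bigcup_js_1^{p_j}$. Moreover,
\begin{equation}\label{eq:generic}
\text{for each $j$, some element of $Q^{p_j}$ with first entry $X$ is captured by $M$.}
\end{equation}
This follows by compactness: for $i\ge j$, any element of~$Q^{p_i}$ contains an element of~$Q^{p_j}$ which has first entry in $[s_1^{p_i}]$ and is captured by the stem of~$p_i$. In particular~$X$ is random.

\subsection{Open sets and fusion}

Let~$W$ be a c.e.\ set of pairs $(\mu,B)$, where~$\mu$ is a finite sequence and~$B$ is a $k$-dimensional box, closed under extending~$\mu$ and shrinking~$B$. We also write~$W$ for the open set of pairs $(N,\bar x)$ that it generates. We say that~$W$ is \emph{dense} for~$p$ if for every node~$\mu$, almost every $k$-tuple $\bar x\in K(\mu)$ is captured by a path $N\succ\mu$ with $(N,\bar x)\in W$.

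\begin{lemma}\label{lem:dense}
If~$W$ is not dense, then there are a node~$\mu$ and a $\Pi^0_1$ class $P\subseteq K(\mu)$ of positive measure such that $(N,\bar x)\notin W$ whenever $\bar x\in P$ and $N\succ\mu$ is a path capturing~$\bar x$.
\end{lemma}

\begin{proof}
Call an $n$-box~$B$ \emph{decided above~$\mu$} if it is captured by some $\nu\in T_n$ with $\nu\succeq\mu$ and $(\nu,B)\in W$. Let~$P_\mu$ be the class of $k$-tuples in $K(\mu)$ which lie in no box decided above~$\mu$. This class is $\Pi^0_1$, and it is as required if it has positive measure.

Suppose that every~$P_\mu$ is null. Fix~$\mu$ and a large~$m$. Since $K(\mu)$ is the union of the sets $K(\mu')$ for $\mu'\in T_m$ extending~$\mu$, almost all of it is covered by $n$-boxes, for $n\ge m$, which are decided above~$\mu$. The maximal such boxes are disjoint. By Lemma~\ref{lem:loss}, outside a set of measure $2^{1-m}$, each allowed tuple in one of them is captured by a path through the corresponding node~$\nu$. As~$m$ is arbitrary, $W$ is dense.
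\end{proof}

\begin{lemma}\label{lem:fusion}
Let~$p$ be a condition. Let $\mathcal C_0,\mathcal C_1,\dots$ be uniformly c.e.\ families, each member of which is a subset of some level of~$T$. Suppose that for all $n,k,m$ and $\varepsilon>0$ there is $C\in\mathcal C_n$ such that, for each $\mu\in T_m$ and $k'\le k$, every $k'$-tuple in $K(\mu)$ outside a set of measure~$\varepsilon$ is captured by a path which extends~$\mu$ and passes through~$C$. Then there are sets $C_n\in\mathcal C_n$ and an extension of~$p$ all of whose paths pass through every~$C_n$.
\end{lemma}

\begin{proof}
Let $n_1=\max\{d,3\}$. We define a scheme~$T'$ with levels $n\ge n_1$, so that for each~$n$ we have $T'_n\subseteq T_m$ and $l'_n=l_m$ for some $m\ge n+3$. By the Lebesgue density theorem there are $m\ge n_1+3$ and a node in~$T_m$ which captures an $m$-box in which~$Q$ has relative measure greater than~$1/2$. This node is the stem of~$T'$.

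Given $T'_n\subseteq T_m$, search for $C\in\mathcal C_{n-n_1}$ and a level $m'>m$ beyond that of~$C$ with the following property: if $T'_{n+1}$ is the set of nodes in~$T_{m'}$ which extend both a node in~$T'_n$ and a node in~$C$, then~$(\dagger)$ holds for~$T'$ at level~$n$, with strict inequality. The exceptional sets are $\Pi^0_1$, so this property is c.e. The search succeeds, since Lemma~\ref{lem:loss} loses at most $2^{-n-2}\lambda(B)$ from each relevant box~$B$, after which we can apply the hypothesis to level $m+1$, with $k=n$ and~$\varepsilon$ sufficiently small.

Let~$Q'$ be the class of elements of~$Q$ captured by a path of~$T'$. The proof of Lemma~\ref{lem:loss}, applied to the stem of~$T'$, shows that~$Q'$ has positive measure. So $(T',s_1,\dots,s_d,Q')$ is the required extension.
\end{proof}

\subsection{Minimality}

\begin{proposition}\label{prop:rmin}
For every sufficiently generic sequence, $M$ is computable or has minimal degree.
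\end{proposition}

\begin{proof}
Fix a condition~$p$ and a functional~$\Delta$. We find an extension which ensures that $\Delta(M)$ is partial, is computable, or computes~$M$.

If for some~$n$ the open set given by $|\Delta(N)|\ge n$ fails to be dense in some dimension, we localise to the class given by Lemma~\ref{lem:dense}. By~\eqref{eq:generic}, this makes $\Delta(M)$ partial. Otherwise Lemma~\ref{lem:fusion} applies to the families consisting of the sets $\{\nu\in T_m:|\Delta(\nu)|\ge n\}$ for $m\ge n_0$. So we may assume that~$\Delta$ is total on~$[T]$. In the same way, if for some computable $\gamma\in2^\w$ the open set given by $\Delta(N)\perp\gamma$ fails to be dense in some dimension, we can ensure that $\Delta(M)=\gamma$. Suppose then that all these sets are dense.

Let $O(\mu,\bar x)$ be the set of values $\Delta(N)$ for paths $N\succ\mu$ capturing~$\bar x$. We claim that it is infinite for almost every $\bar x\in K(\mu)$. If it is finite, then $O(\nu,\bar x)$ is a singleton for some $\nu\succeq\mu$. So if the claim fails, there are a node~$\nu$ and a Borel set $H\subseteq K(\nu)$ of $k$-tuples, of positive measure, on which $O(\nu,\bar x)$ is a singleton $\{\gamma(\bar x)\}$. Take a large~$n$ and a node $\nu'\in T_n$ extending~$\nu$ which captures an $n$-box~$B$ in which~$H$ has relative measure greater than $1-2^{-k-2}$. Choose $\bar x,\bar x'\in B$ independently at random. With probability at least~$3/4$, all~$2^k$ tuples obtained by taking each coordinate from either~$\bar x$ or~$\bar x'$ lie in~$H$. In that case the concatenation $\bar x\bar x'$ is allowed. By Lemma~\ref{lem:loss} applied to $B\times B$, with probability at least~$1/2$ it also lies in $K(\nu')$, and then $\gamma(\bar x)=\gamma(\bar x')$. By Fubini's theorem, $\gamma(\bar x)$ takes some value~$\gamma_0$ on a set of positive measure. Since $\gamma(\bar x)\le_\Tur\bar x$ by Lemma~\ref{lem:decode}, and nontrivial upper cones are null, $\gamma_0$ is computable. This contradicts the density of $\Delta(N)\perp\gamma_0$ and proves the claim.

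Let $\seq{\alpha_n}$ list all finite sequences. Let~$\mathcal C_n$ consist of the subsets~$C$ of levels of~$T$ whose nodes are longer than~$\alpha_n$ and such that $\Delta(\nu)\perp\Delta(\nu')$ whenever $\nu,\nu'\in C$ and exactly one of them extends~$\alpha_n$. We verify the hypothesis of Lemma~\ref{lem:fusion}. It is enough to do so for large~$m$, so assume that the nodes in~$T_m$ are longer than~$\alpha_n$. Take~$t$ with $k|T_m|2^{1-t}<\varepsilon/2$. By the claim there is~$L$ such that for each $\mu\in T_m$ and $k'\le k$, for all $k'$-tuples $\bar x\in K(\mu)$ outside a set of measure $\varepsilon/2$, the members of $O(\mu,\bar x)$ have at least~$t$ distinct initial segments of length~$L$. Colour the strings of length~$L$ red and blue at random. Any~$t$ of them receive a single colour with probability $2^{1-t}$. So for some colouring both colours occur among these initial segments, for each~$\mu$ and~$k'$, outside a set of measure~$\varepsilon$. At a sufficiently high level, let~$C$ be the set of nodes~$\nu$ with $|\Delta(\nu)|\ge L$ such that $\Delta(\nu)\rest L$ is red if and only if $\nu\succ\alpha_n$. This set is as required.

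On the paths of the resulting condition $\Delta$ is total and injective, so $M\le_\Tur\Delta(M)$ by Lemma~\ref{lem:decode}.
\end{proof}

\subsection{Minimal cover}

\begin{proposition}\label{prop:rcover}
For every sufficiently generic sequence, no degree lies strictly between those of~$M$ and $M\oplus X$.
\end{proposition}

\begin{proof}
We begin with two remarks about an arbitrary condition~$q$.

Let~$W$ be as above, of dimension~$d^q$. Say that~$q$ \emph{secures}~$W$ if the pair consisting of its stem and the product of its sides is in~$W$. Say that~$q$ \emph{avoids}~$W$ if $(N,\bar x)\notin W$ whenever $\bar x\in Q^q$ and~$N$ is a path capturing~$\bar x$. Then some localisation of~$q$ to a subclass of~$Q^q$ secures or avoids~$W$. To see this, consider the open set given by ``$(N,\bar x)\in W$ or $\bar x\notin Q^q$''. If it is not dense, use Lemma~\ref{lem:dense}. If it is dense, then $Q^q\cap K(\nu)\cap B$ has positive measure for some node~$\nu$ and box~$B$ with $(\nu,B)\in W$, and we localise to that class.

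Second, $q$ has an extension whose stem captures only reals which extend sides of~$q$. For this, apply Lemma~\ref{lem:loss} to a small box~$B$ in which~$Q^q$ has relative measure greater than~$1/2$, and localise to a $B$-successor. We call this \emph{narrowing}.

Now fix~$p$ and a functional~$\Psi$, and let $s=s_1^p$.

\emph{Case 1: some extension~$q$ of~$p$ avoids $|\Psi(N,x_a)|\ge n$, for some~$n$ and some side $s^q_a\succeq s$.} Make this side the first. By~\eqref{eq:generic}, $\Psi(M,X)$ is then partial.

\emph{Case 2: Case~1 fails, and some extension~$q$ of~$p$ avoids $\Psi(N,x_a)\perp\Psi(N,x_b)$, for distinct sides $s^q_a,s^q_b\succeq s$.} Make~$s_a^q$ the first side. Given~$n$, any further extension can be extended to a condition~$q'$, with stem~$\mu$, such that $|\Psi(\mu,u)|\ge n$ for every side $u\succeq s$ of~$q'$. Elements of~$Q^{q'}$ are $q$-allowed, so $\Psi(\mu,u)$ and $\Psi(\mu,u')$ are comparable for all sides $u\succeq s^q_a$ and $u'\succeq s^q_b$ of~$q'$. There is at least one such~$u'$. Hence the strings $\Psi(\mu,u)$ for $u\succeq s^q_a$ have the same first~$n$ bits. Now narrow. Generically this happens for every~$n$, so $\Psi(M,\cdot)$ is total and constant on $\cp M\cap[s^q_a]$. By Lemma~\ref{lem:decode}, $\Psi(M,X)\le_\Tur M$.

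\emph{Case 3: otherwise.} Given~$n$, any extension of~$p$ can be extended to a condition, with stem~$\mu$, whose sides have length at least~$n$ and for which the strings $\Psi(\mu,u)$, for sides $u\succeq s$, pairwise split. Now narrow. Generically, $\Psi(M,x)\perp\Psi(M,X)$ for all $x\ne X$ in $\cp M\cap[s]$. By Lemma~\ref{lem:decode}, if $\Psi(M,X)$ is total then $X\le_\Tur M\oplus\Psi(M,X)$.
\end{proof}

\section{A $3$-minimal PA degree}\label{sec:PA}

In this section we prove the following.

\begin{proposition}\label{prop:PA}
There are $M$, $G$ and $X\in\DNC_2$ such that no degree lies strictly between two consecutive terms of the sequence $\emptyset$, $M$, $M\oplus G$, $M\oplus G\oplus X$.
\end{proposition}

Here~$G$ is a sequence of finite sets of binary strings which captures~$X$, and~$M$ is a sequence of true statements about~$G$. We use the letters $\Delta$, $\Gamma$ and~$\Psi$ for functionals with oracles $M$, $(M,G)$ and $(M,G,X)$ respectively. The terminology of Section~\ref{sec:random} is no longer in force.

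\subsection{Nodes and messages}

A \emph{node} is a finite sequence of finite sets of binary strings. A \emph{message} is either the blank message, which has code~$0$, or a pair $(\rho,L)$, where~$\rho$ is a node, called the \emph{address}, and~$L$ is a finite set of nodes extending~$\rho$. The intended meaning is that if~$G$ extends~$\rho$, then it extends a member of~$L$. A \emph{history} is a finite sequence of messages.

A node \emph{obeys} $(\rho,L)$ if it is incomparable with~$\rho$ or extends a member of~$L$. Every node obeys the blank message, and a node obeys a history if it obeys all of its messages. Obedience is preserved when the node is extended.

A message is \emph{inside} a node~$\tau$ if its address extends~$\tau$. It is \emph{outside}~$\tau$ if it is blank or its address is incomparable with~$\tau$. Every extension of~$\tau$ obeys every message outside~$\tau$.

\subsection{The notion of forcing}

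\begin{definition}\label{def:cond}
A \emph{condition}~$p$ consists of:
\begin{enumerate}
\item a $\Pi^0_1$ class $R\subseteq(2^\w)^d$ of \emph{tests}, and a nonempty set of \emph{visible} coordinates, such that every visible entry of a test is in $\DNC_2$;
\item nodes $\tau^p\preceq\s^p$, the \emph{root} and the \emph{stem};
\item a computable sequence of finite sets of histories $S_0=\{\mu^p\},S_1,\dots$, where the members of~$S_n$ have a common length, and each member of~$S_{n+1}$ properly extends a member of~$S_n$;
\item a computable assignment of clopen sets $U(\mu)\subseteq(2^\w)^d$ to these histories, with $U(\nu)\subseteq U(\mu)$ when $\nu\succeq\mu$;
\item a computable, nondecreasing, unbounded sequence of positive integers~$k_n$.
\end{enumerate}
For $\mu\in S_n$ we call $\norm\mu=k_n$ the \emph{norm} of~$\mu$, and we say that~$\mu$ \emph{serves} the tests in $R\cap U(\mu)$. A \emph{position} is a triple $(\mu,\s,r)$ such that~$\mu$ serves~$r$, and~$\s$ extends~$\s^p$, obeys~$\mu$ and captures the visible entries of~$r$. We require that some position exists, and that:
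\begin{itemize}
\item[$(\ddagger)$] If $\mu\in S_n$ serves $r_1,\dots,r_k$, where $1\le k\le\norm\mu$, then some $\nu\in S_{n+1}$ extends~$\mu$, serves all of these tests, and has all its new messages outside~$\tau^p$. Also, for each message~$c$ inside~$\tau^p$ with code less than $\norm\mu$, some $\nu\in S_{n+1}$ extends~$\mu$, serves all of these tests, has~$c$ as a new message, and has all its other new messages outside~$\tau^p$.
\end{itemize}
\end{definition}

Let~$E^p$ be the set of triples $(\mu,\s,x)$ such that~$x$ is a visible entry of~$r$ for some position $(\mu,\s,r)$. We write $q\le p$ if $E^q\subseteq E^p$.

The first condition~$p_0$ has $d=1$, $R=\DNC_2$, empty root and stem, $U(\mu)=2^\w$ and $k_n=n+1$. Its level~$S_n$ consists of the histories~$\mu$ of length~$n$ in which $\mu(i)$ has code at most~$i$ for all $i<n$.

We use two operations. Each preserves~$(\ddagger)$, and gives a condition below~$p$ provided that the result has a position.

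\emph{Powers.} Suppose that $\norm\mu\ge k$, that $\s\succeq\s^p$, and that $Q\subseteq R^k$ is $\Pi^0_1$. The condition $p^k|(\mu,\s,Q)$ has class of tests~$Q$, stem~$\s$ and the same root as~$p$. Its histories are the histories $\nu\succeq\mu$ of~$p$, with clopen sets $U(\nu)^k$ and norms $\lfloor\norm\nu/k\rfloor$. We declare one or more of the~$k$ factors visible, and the visible coordinates are the visible coordinates of those factors. When $k=1$ we speak of a \emph{restriction}.

\emph{Rerooting.} Keep only the histories in which every message after~$\mu^p$ is outside~$\tau^p$ or inside~$\s^p$, and make~$\s^p$ the new root.

We write $p\seq{\mu,\s,Q,a}$ for the result of rerooting $p^k|(\mu,\s,Q)$, with only the $a$th factor visible.

\subsection{Good conditions}\label{sub:good}

Each stage of the construction treats one functional. At the start of stage~$j$ we have a condition~$p_j$ and a binary string~$s_j$, such that in every position of~$p_j$ exactly one visible entry extends~$s_j$. The string~$s_0$ is empty, and we will have $p_{j+1}\le p_j$ and $s_{j+1}\succ s_j$. Some of the functionals $\Gamma$ and~$\Psi$ treated at earlier stages have been \emph{activated}. An activated~$\Gamma$ comes with a node~$\tau_\Gamma$, and an activated~$\Psi$ with a string~$s_\Psi$.

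A node~$\s$ is \emph{$\Gamma$-certified} by a history~$\mu$ if there is a sequence $\tau_\Gamma=\rho_0,\dots,\rho_m=\s$, with $m\ge0$, such that for each $i<m$ some message $(\rho_i,L)$ in~$\mu$ satisfies
\[
\rho_{i+1}\in L\quad\text{and}\quad\Gamma(\mu,\rho)\perp\Gamma(\mu,\rho_{i+1})\text{ for all }\rho\in L\setminus\{\rho_{i+1}\}.
\]
It is \emph{$j$-certified} if this holds for every~$\Gamma$ activated before stage~$j$. Certification is preserved when~$\mu$ is extended.

\begin{definition}
A condition $q\le p_j$ is \emph{$j$-good} if its root is $j$-certified by~$\mu^q$, and in every position $(\mu,\s,r)$ of~$q$:
\begin{itemize}
\item the visible entries of~$r$ are distinct, and at least one of them extends~$s_j$;
\item for every~$\Psi$ activated before stage~$j$, any two visible entries $x\ne x'$ extending~$s_\Psi$ satisfy $\Psi(\mu,\s,x)\perp\Psi(\mu,\s,x')$.
\end{itemize}
\end{definition}

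The condition~$p_j$ will be $j$-good. A $(j+1)$-good condition is $j$-good, and restrictions preserve goodness. The next lemma is immediate from the definitions.

\begin{lemma}\label{lem:focus}
Let~$p$ be $j$-good, let~$\s$ be $j$-certified by~$\mu$, and suppose that $q=p\seq{\mu,\s,Q,a}$ has a position. Then~$q$ is $j$-good. If $(\nu,\rho,\bar r)$ is a position of~$q$, then in~$p$ the history~$\nu$ serves every~$r_b$ and $(\nu,\rho,r_a)$ is a position. Moreover, every extension of~$\tau^p$ which is incomparable with~$\s$ and obeys~$\mu$ also obeys~$\nu$. \qed
\end{lemma}

A \emph{team} of size~$k$ is a tuple $(\mu;\s_1,\dots,\s_k;r_1,\dots,r_k)$ such that $k\le\norm\mu$ and each $(\mu,\s_a,r_a)$ is a position. Repetitions are permitted. An \emph{extension} of a team is a team with the same tests, whose history and nodes extend the given ones. Three ways of extending are always available:
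\begin{itemize}
\item we can lengthen the history using only messages outside the root, and so make the norm as large as we like;
\item while doing so, we can add any one message inside the root which is obeyed by all the~$\s_a$;
\item we can append to~$\s_a$ any set~$D$ such that~$[D]$ contains the visible entries of~$r_a$. Infinitely many~$D$ have $[D]=2^\w$, so we can make the nodes pairwise incomparable.
\end{itemize}
For fixed~$\mu$ and~$\bar\s$, being a team is an effectively clopen property of $\bar r\in R^k$. Hence the tuples~$\bar r$ for which $(\mu;\bar\s;\bar r)$ is a team, none of whose extensions has a given decidable property of the history and nodes, form a $\Pi^0_1$ class.

We maintain two inductive hypotheses, on amalgamation and on splitting.

\begin{itemize}
\item[\Am{j}] Let~$p$ be $j$-good. Let $(\mu,\s,r)$ and $(\mu,\s,r')$ be positions with $\norm\mu\ge2$, and let~$V$ and~$V'$ be neighbourhoods of~$r$ and~$r'$ in~$R$. Then there is a $j$-good condition $p^2|(\mu',\s',R_0\times R_1)$, with both factors visible, where $\mu'\succeq\mu$, $\s'\succeq\s$, $R_0\subseteq V$ and $R_1\subseteq V'$.
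\item[\Sp{j}] Every team of a $j$-good condition has an extension $(\mu;\bar\s;\bar r)$ such that $\Gamma(\mu,\s_a)\perp\Gamma(\mu,\s_b)$ for all $a\ne b$ and all~$\Gamma$ activated before stage~$j$.
\end{itemize}

The difference between them is important. In \Am{j} two tests share a node, and we are allowed to perturb the tests. In \Sp{j} each test has its own node, and no perturbation is needed. This is why compactness is available for~$M$ though not for~$G$.

The hypothesis \Sp{0} is vacuous. For \Am{0} we only need to make the visible entries distinct. Visible entries are noncomputable, so no visible coordinate is constant on a nonempty relatively clopen subset of~$R$. We can therefore move~$r'$ slightly so that it shares no visible entry with~$r$, and then take small neighbourhoods of the two tests.

From now on we fix~$j$ and assume \Am{j} and \Sp{j}. A team is \emph{ready} if its nodes are pairwise incomparable and are $j$-certified by its history.

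\begin{lemma}\label{lem:ready}
Let~$p$ be $j$-good.
\begin{enumerate}
\item Every team of~$p$ has ready extensions of arbitrarily large norm.
\item Suppose that some team of size~$k$ has no extension satisfying a decidable property~$\mathcal W$ of the history and nodes, and let $a\le k$. Then there is a $j$-good $q\le p$ such that, for every position $(\nu,\rho,\bar r)$ of~$q$, some team of~$p$ with history~$\nu$ and $a$th node~$\rho$ fails~$\mathcal W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(1), make the nodes incomparable, apply \Sp{j}, and add the message $(\tau^p,\{\s_1,\dots,\s_k\})$.

For~(2), we may assume that the team is ready, with history~$\mu$ and nodes~$\bar\s$. Let~$Q$ be the nonempty $\Pi^0_1$ class of~$\bar r$ for which $(\mu;\bar\s;\bar r)$ is a team with no extension satisfying~$\mathcal W$. Let $q=p\seq{\mu,\s_a,Q,a}$. By Lemma~\ref{lem:focus}, if $(\nu,\rho,\bar r)$ is a position of~$q$, then replacing~$\mu$ by~$\nu$ and~$\s_a$ by~$\rho$ gives an extension of $(\mu;\bar\s;\bar r)$.
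\end{proof}

\subsection{Fusion}\label{sub:fusion}

Let~$p$ be $j$-good. Applying Lemma~\ref{lem:ready} to two copies of a position, fix a ready team $(\mu_0;\tau_0,\tau_1;r,r)$ with $\norm{\mu_0}\ge3$. We will run a computable process above~$\tau_0$, and keep~$\tau_1$ free for the rest of the construction. An extension of a team is \emph{quiet} if all its new messages are outside~$\tau_1$.

A \emph{layer} is a finite set~$\Lambda$ of triples $(\nu,\s,V)$ such that:
\begin{itemize}
\item the histories~$\nu$ extend~$\mu_0$ and lie on a single level of~$p$;
\item $\s$ extends~$\tau_0$ and obeys~$\nu$;
\item $V$ is a clopen subset of $U(\nu)$, and~$\s$ captures the visible entries of every point of~$V$.
\end{itemize}
The norm of~$\Lambda$ is the norm of its level. A team $(\nu;\bar\s;\bar r)$ is \emph{in}~$\Lambda$ if for each~$a$ there is a triple $(\nu,\s_a,V)\in\Lambda$ with $r_a\in V$. Such a team is also a team of the $j$-good condition
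\[
p_\nu=p\seq{\nu,\tau_0,R,1},
\]
and its extensions in~$p_\nu$ are quiet extensions in~$p$.

A triple $(\nu,\s,V)$ is a \emph{parent} of $(\nu',\s',V')$ if $\nu\preceq\nu'$, $\s\preceq\s'$ and $V\supseteq V'$. For~$k$ at most the norm of~$\Lambda$, a layer~$\Lambda'$ is a \emph{$k$-refinement} of~$\Lambda$ if every triple in~$\Lambda'$ has a parent in~$\Lambda$, and every team of size~$k$ in~$\Lambda$ has a quiet extension in~$\Lambda'$. This relation is c.e., since it says that finitely many $\Pi^0_1$ classes are covered by given clopen sets.

\begin{lemma}\label{lem:cover}
Let~$\mathcal W$ be a property of $(\nu;\bar\s)$ which is preserved when~$\nu$ is extended. Suppose that every team of size~$k$ in~$\Lambda$ has a quiet extension satisfying~$\mathcal W$. Then~$\Lambda$ has a $k$-refinement in which every triple has the form $(\nu,\s_a,V)$ for some $(\nu;\bar\s)$ satisfying~$\mathcal W$.
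\end{lemma}

\begin{proof}
Fix~$k$ triples of~$\Lambda$ with a common history, and with clopen sets $V_1,\dots,V_k$. The tuples $\bar r\in\prod_a(R\cap V_a)$ whose team has a suitable extension at level~$m$ of~$p$ form a relatively open set, which grows with~$m$. By compactness, for all large~$m$ finitely many choices of $(\nu;\bar\s)$ at level~$m$ suffice for all~$\bar r$. Use the same~$m$ for every choice of~$k$ triples. For each $(\nu;\bar\s)$ used and each~$a$, include $(\nu,\s_a,V)$, where~$V$ is the set of points of $V_a\cap U(\nu)$ whose visible entries are captured by~$\s_a$.
\end{proof}

\begin{lemma}\label{lem:engine}
Let $\mathcal T_0,\mathcal T_1,\dots$ be uniformly computable classes of layers. Suppose that for all~$n$ and $k\ge1$, every layer of norm at least~$3k$ whose histories have length at least~$n$ has a $k$-refinement in~$\mathcal T_n$. Then there are a computable sequence of layers $\seq{\Lambda_n}$ and a $j$-good $q\le p$, with the same tests as~$p$, such that:
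\begin{enumerate}
\item $\Lambda_{n+1}\in\mathcal T_n$, and each of its triples has a parent in~$\Lambda_n$;
\item $S^q_n$ is the set of histories in~$\Lambda_n$, and for such a history~$\nu$, $U^q(\nu)$ is the union of the sets~$V$ with $(\nu,\s,V)\in\Lambda_n$ for some~$\s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda_0=\{(\mu_0,\tau_0,V)\}$ for a small clopen neighbourhood~$V$ of~$r$. Given~$\Lambda_n$, let~$k_n^q$ be one third of its norm, rounded down. Let~$\Lambda_n^*$ consist of the triples $(\nu',\s,V\cap U(\nu'))$, where $(\nu,\s,V)\in\Lambda_n$, and~$\nu'$ extends~$\nu$, lies on the next level of~$p$, and has each new message outside~$\tau^p$ or inside~$\tau_1$. This is a layer, because every extension of~$\tau_0$ obeys such messages. Search for a $k_n^q$-refinement $\Lambda_{n+1}\in\mathcal T_n$ of~$\Lambda_n^*$.

Define~$q$ by~(2), with norms~$k_n^q$ and with root and stem~$\tau_1$. It has the position $(\mu_0,\tau_1,r)$. To check~$(\ddagger)$, take at most~$k_n^q$ tests served by $\nu\in S^q_n$. With repetitions, they are the tests of a team of size~$k_n^q$ in~$\Lambda_n$. By~$(\ddagger)$ for~$p$, this team extends to one in~$\Lambda^*_n$, with or without the required message inside~$\tau_1$, and with all other new messages outside~$\tau^p$. That team has a quiet extension in~$\Lambda_{n+1}$. Finally, positions of~$q$ are positions of~$p$, and~$\tau_1$ is $j$-certified by~$\mu_0$. So~$q$ is $j$-good.
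\end{proof}

\subsection{Minimality}

Suppose that stage~$j$ treats~$\Delta$.

\begin{lemma}\label{lem:Delta}
There is a $j$-good condition~$q$ for which one of the following holds:
\begin{enumerate}
\item[(a)] $|\Delta(\mu)|$ is bounded over the positions $(\mu,\s,r)$ of~$q$;
\item[(b)] there is a computable~$\gamma$ such that $\Delta(\mu)\prec\gamma$ for all positions $(\mu,\s,r)$ of~$q$;
\item[(c)] $\Delta(N)\perp\Delta(N')$ for all distinct infinite paths $N,N'$ through $\seq{S^q_n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that no $j$-good condition satisfies (a) or~(b). By the \emph{output} of a team we mean the value of~$\Delta$ on its history. By Lemma~\ref{lem:ready}(2) and the failure of~(a), every team of a $j$-good condition has extensions with arbitrarily long outputs.

We claim that every such team also has two extensions whose outputs split. Otherwise take a counterexample of size~$k$ in a $j$-good condition~$p$. We may assume that it is ready, with history~$\mu$ and nodes~$\bar\s$, and that $\norm\mu\ge2k$. Let~$Q$ be the $\Pi^0_1$ class of all~$\bar r$ for which $(\mu;\bar\s;\bar r)$ is a counterexample. For $\bar r\in Q$, the union of the outputs of all extensions is a real $\gamma(\bar r)$. If $\bar r,\bar r'\in Q$, then $(\mu;\bar\s\bar\s;\bar r\bar r')$ is a team and has extensions with arbitrarily long outputs. So $\gamma(\bar r)=\gamma(\bar r')$. The common value~$\gamma$ is computable: by compactness we can enumerate the strings~$y$ such that every $\bar r\in Q$ has an extension with output extending~$y$. By Lemma~\ref{lem:focus}, $p\seq{\mu,\s_1,Q,1}$ satisfies~(b). This proves the claim.

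We apply Lemma~\ref{lem:engine} to $p=p_j$. Let $\seq{\alpha_n}$ list all histories, with $|\alpha_n|\le n$. Let~$\mathcal T_n$ be the class of layers in which $\Delta(\nu)\perp\Delta(\nu')$ for any two histories of which exactly one extends~$\alpha_n$. The resulting condition satisfies~(c), so it remains to verify the hypothesis of that lemma.

Let~$\Lambda$ have norm at least~$3k$ and histories of length at least~$n$. For a team~$\theta$ in~$\Lambda$ with history~$\nu$, let $O_L(\theta)$ be the set of strings of length~$L$ which are initial segments of outputs of extensions of~$\theta$ in~$p_\nu$. By the two facts just proved, $|O_L(\theta)|$ is nondecreasing and unbounded in~$L$. Fix~$t$ with $2|\Lambda|\,2^{-t/3}<1$. The property $|O_L(\theta)|\ge t$ is open in the tests of~$\theta$. So by compactness there is one~$L$ for which it holds for all teams of size~$3k$ in~$\Lambda$.

Three teams of size~$k$ with the same history combine into a team of size~$3k$, whose extensions restrict to extensions of each of the three. Thus for each history in~$\Lambda$, the sets $O_L(\theta)$ for teams~$\theta$ of size~$k$ satisfy the hypothesis of Lemma~\ref{lem:frankl}. By the choice of~$t$, we can colour the strings of length~$L$ red and blue so that all of these sets contain both colours. So each team of size~$k$ in~$\Lambda$ has a quiet extension whose output begins with a red string if its history extends~$\alpha_n$, and with a blue string otherwise. Lemma~\ref{lem:cover} now gives a $k$-refinement in~$\mathcal T_n$.
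\end{proof}

We pass to such a condition~$q$.

\subsection{The first minimal cover}\label{sub:Gamma}

Suppose that stage~$j$ treats~$\Gamma$.

\emph{Case 1: for some $j$-good~$q$, $|\Gamma(\mu,\s)|$ is bounded over the positions of~$q$.} We pass to~$q$.

\emph{Case 2: Case~1 fails, and for some $j$-good~$p$, the strings $\Gamma(\mu,\s)$ and $\Gamma(\mu,\s')$ are comparable for any two positions $(\mu,\s,r)$ and $(\mu,\s',r')$ of~$p$ with the same history.} Let~$\mathcal T_n$ be the class of layers in which $|\Gamma(\nu,\s)|\ge n$ for every triple $(\nu,\s,V)$. By Lemma~\ref{lem:ready}(2), applied to one node at a time, every team of a $j$-good condition has an extension $(\nu;\bar\s;\bar r)$ with $|\Gamma(\nu,\s_a)|\ge n$ for all~$a$. Applying this in the conditions~$p_\nu$ and using Lemma~\ref{lem:cover}, we obtain the hypothesis of Lemma~\ref{lem:engine}. We pass to the condition $q\le p$ that it provides.

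\emph{Case 3: otherwise.} We activate~$\Gamma$, let~$\tau_\Gamma$ be the root of~$p_j$, and let $q=p_j$.

\begin{lemma}\label{lem:Sp}
In Case~3, every team of size $k\ge2$ of a $j$-good condition~$p$ has an extension $(\mu;\bar\s;\bar r)$ with $\Gamma(\mu,\s_1)\perp\Gamma(\mu,\s_2)$. Hence \Sp{j+1} holds.
\end{lemma}

\begin{proof}
Suppose not. Take a ready counterexample, with history~$\mu$ and nodes~$\bar\s$, such that $\norm\mu\ge2k$. Let~$Q$ be the $\Pi^0_1$ class of all~$\bar r$ for which $(\mu;\bar\s;\bar r)$ is a counterexample.

The condition $q_1=p\seq{\mu,\s_1,Q,1}$ is $j$-good. Since Case~2 fails, it has positions $(\nu,\rho,\bar u)$ and $(\nu,\rho',\bar u')$ such that $y=\Gamma(\nu,\rho)$ and $y'=\Gamma(\nu,\rho')$ split. Let~$V$ be the set of $\bar w\in Q$ for which $(\nu,\rho,\bar w)$ is a position of~$q_1$, and define~$V'$ in the same way from~$\rho'$.

By Lemma~\ref{lem:focus}, the nodes $\s_2,\dots,\s_k$ obey~$\nu$. So $q_2=p\seq{\nu,\s_2,Q,2}$ is $j$-good, and has the positions $(\nu,\s_2,\bar u)$ and $(\nu,\s_2,\bar u')$. Apply \Am{j} to these positions and to $V,V'$, obtaining a $j$-good condition~$q^*$.

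Let $(\nu^*,\rho^*,(\bar w,\bar w'))$ be any position of~$q^*$. The nodes $\rho,\rho',\s_3,\dots,\s_k$ obey~$\nu$ and are incomparable with~$\s_2$. By Lemma~\ref{lem:focus} for~$q_2$, both
\[
(\nu^*;\rho,\rho^*,\s_3,\dots,\s_k;\bar w)\quad\text{and}\quad(\nu^*;\rho',\rho^*,\s_3,\dots,\s_k;\bar w')
\]
are teams of~$p$. Since $\bar w,\bar w'\in Q$, the string $\Gamma(\nu^*,\rho^*)$ is comparable with extensions of both~$y$ and~$y'$. By~\eqref{eq:short} it is shorter than~$y$. So~$q^*$ witnesses Case~1, a contradiction.
\end{proof}

\subsection{The second minimal cover}\label{sub:Psi}

Suppose that stage~$j$ treats~$\Psi$. Call $(q,s)$ a \emph{good pair} if~$q$ is $j$-good, $s\succeq s_j$, and every position of~$q$ has a visible entry extending~$s$.

\emph{Case 1: for some good pair $(q,s)$, $|\Psi(\mu,\s,x)|$ is bounded over the triples $(\mu,\s,x)\in E^q$ with $x\succ s$.} We pass to $(q,s)$.

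\emph{Case 2: Case~1 fails, and for some good pair $(q,s)$, the strings $\Psi(\mu,\s,x)$ and $\Psi(\mu,\s,x')$ are comparable whenever $(\mu,\s,x),(\mu,\s,x')\in E^q$ and $x,x'\succ s$.} We pass to $(q,s)$, declare~$\Psi$ \emph{flat}, and let $s_\Psi=s$.

\emph{Case 3: otherwise.} We activate~$\Psi$, let $s_\Psi=s_j$, and let $(q,s)=(p_j,s_j)$.

\begin{lemma}\label{lem:conv}
Suppose that Case~1 fails. Let $(\mu,\s,r)$ be a position of a $j$-good condition, let~$a$ be a visible coordinate with $r(a)\succ s_j$, and let $n<\w$. Then there is a position $(\mu',\s',r')$ with $\mu'\succeq\mu$, $\s'\succeq\s$, and~$r'$ as close to~$r$ as we like, such that $|\Psi(\mu',\s',r'(a))|\ge n$.
\end{lemma}

\begin{proof}
Restrict the condition to $\mu$, $\s$ and a neighbourhood of~$r$ so small that the visible coordinates range over pairwise disjoint cylinders, the $a$th being~$[s]$ for some $s\succeq s_j$. This gives a good pair, which does not witness Case~1.
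\end{proof}

\begin{lemma}\label{lem:Am}
In Case~3, \Am{j+1} holds.
\end{lemma}

\begin{proof}
Let~$p$ be $(j+1)$-good, with positions and neighbourhoods as in the hypothesis. By \Am{j} there is a $j$-good condition $q=p^2|(\mu',\s',R_0\times R_1)$ of the required form. The form is preserved if we restrict~$q$ to one of its positions and a product neighbourhood of the test. So we may assume that all norms in~$q$ are at least~$2$, and that its visible coordinates range over pairwise disjoint cylinders of length at least~$|s_j|$.

Let~$a$ and~$b$ be visible coordinates in the first and second factor respectively, both with cylinders inside~$[s_j]$. We claim that in some position of~$q$ the values of~$\Psi$ at~$a$ and~$b$ split. Given the claim, we restrict to such a position and a small neighbourhood of its test, and repeat for each pair $a,b$. The result is $(j+1)$-good, since everything else that this requires follows from the goodness of~$p$ and~$q$.

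Suppose that the claim fails. The condition~$q$ and the cylinder of~$a$ form a good pair which does not witness Case~2. So there are positions $(\nu,\rho,u)$ and $(\nu,\rho,u')$ of~$q$ such that $y=\Psi(\nu,\rho,u(a))$ and $y'=\Psi(\nu,\rho,u'(a))$ split. Apply \Am{j} to~$q$, these two positions, and neighbourhoods on which these two values are constant. We obtain a $j$-good condition~$q^*$.

Let $(\nu^*,\rho^*,(w,w'))$ be any position of~$q^*$, and write $w=(w_0,w_1)$ and $w'=(w'_0,w'_1)$. Because~$q$ is a product, both $(w_0,w_1)$ and $(w'_0,w_1)$ form positions of~$q$ with~$\nu^*$ and~$\rho^*$. Hence $\Psi(\nu^*,\rho^*,w(b))$ is comparable with extensions of both~$y$ and~$y'$, and by~\eqref{eq:short} it is shorter than~$y$. This contradicts Lemma~\ref{lem:conv} for~$q^*$.
\end{proof}

At a stage which activates no~$\Gamma$, \Sp{j+1} follows directly from \Sp{j}. At a stage which activates no~$\Psi$, the condition that \Am{j} gives for a $(j+1)$-good~$p$ is already $(j+1)$-good. So both hypotheses are maintained.

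\subsection{The generic}\label{sub:close}

It remains to finish stage~$j$. We have chosen a condition~$q$ and a string~$s$, where we let $s=s_j$ if the stage treats some~$\Delta$ or~$\Gamma$. Choose a position $(\mu,\s,r)$ of~$q$ such that $|\Psi(\mu,\s,x)|\ge j$ for every~$\Psi$ declared flat so far and every visible entry $x\succ s_\Psi$ of~$r$. This takes finitely many applications of Lemma~\ref{lem:conv}, for the stages $i\le j$ at which those functionals were treated; note that~$q$ is $i$-good.

Take $l>j,|\mu|,|s|$ so large that the visible entries of~$r$ have distinct initial segments of length~$l$. Let~$D_j$ be the set of these initial segments, and let~$s_{j+1}$ be a member of~$D_j$ extending~$s$. Let~$\s'$ be~$\s$ followed by~$D_j$. Extend~$\mu$ to a history~$\mu'$ which contains the message $(\tau^q,\{\s'\})$ and for which $(\mu',\s',r)$ is a position. Let~$Q$ be the class of tests which agree with~$r$ on the first~$l$ bits of every coordinate, and let
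\[
p_{j+1}=q\seq{\mu',\s',Q,1}.
\]
The new message certifies~$\s'$ for every activated~$\Gamma$. If some~$\Psi$ was activated at this stage, then only one visible entry extends~$s_\Psi$. So~$p_{j+1}$ is $(j+1)$-good, and in each of its positions exactly one visible entry extends~$s_{j+1}$.

\begin{proof}[Proof of Proposition~\ref{prop:PA}]
Write $\mu_j=\mu^{p_j}$ and $\s_j=\s^{p_j}$, and let
\[
M=\bigcup_j\mu_j,\qquad G=\bigcup_j\s_j,\qquad X=\bigcup_js_j.
\]
For each~$i$ there is $x\succ s_i$ with $(\mu_i,\s_i,x)\in E^{p_i}$, and this triple lies in~$E^q$ for the condition~$q$ chosen at any earlier stage. As $\DNC_2$ and the sets $\cp{\s_i}$ are closed, $X\in\DNC_2\cap\cp G$. As~$\s_i$ obeys~$\mu_i$, every message in~$M$ is true of~$G$. By continuity, a functional which falls under Lemma~\ref{lem:Delta}(a), or under Case~1 of \S\ref{sub:Gamma} or \S\ref{sub:Psi}, is partial on our oracles. We consider the other cases, assuming that the value~$Y$ of the functional is total.

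\emph{The functionals~$\Delta$.} In case~(b) of Lemma~\ref{lem:Delta}, $Y$ is computable. In case~(c), $M$ is a path through $\seq{S^q_n}$, so $M\le_\Tur Y$ by Lemma~\ref{lem:decode}.

\emph{The functionals~$\Gamma$, Case~2.} Let $p$, $q$ and $\seq{\Lambda_n}$ be as in that case, and let~$\nu_n$ be the initial segment of~$M$ in $S^q_{n+1}$. Call a triple $(\nu_n,\s,V)\in\Lambda_{n+1}$ \emph{live} if~$V$ meets~$R$. There is a live triple, because~$\nu_n$ serves some test in~$q$. Live triples give positions of~$p$, so their strings $\Gamma(\nu_n,\s)$ all begin with the same string~$y_n$ of length~$n$. Using~$M$ we can find~$y_n$: discard triples as their sets are seen to miss~$R$, until the remaining ones agree. A parent of a live triple is live, so $y_n\prec y_{n+1}$. For every large~$i$ we have $\mu_i=\nu_n$ for some~$n$, and then $\Gamma(\mu_i,\s_i)$ is comparable with~$y_n$ by the choice of~$p$. Hence $Y=\bigcup_ny_n\le_\Tur M$.

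\emph{The functionals~$\Gamma$, Case~3.} Using $M\oplus Y$, enumerate nodes as follows, starting with~$\tau_\Gamma$. Suppose that~$\rho$ has been enumerated, $(\rho,L)$ is a message in~$M$, and $\rho'\in L$. If $\Gamma(M,\rho'')\perp Y$ for every other $\rho''\in L$, enumerate~$\rho'$. Since the messages are true, every enumerated node is an initial segment of~$G$. For all large~$i$ the node~$\s_i$, which is the root of~$p_i$, is $\Gamma$-certified by~$\mu_i$, and so is enumerated. Hence $G\le_\Tur M\oplus Y$.

\emph{The functionals~$\Psi$.} The class $\mathcal C=\cp G\cap[s_\Psi]$ is $\Pi^0_1(G)$ and contains~$X$. Consider the position $(\mu,\s,r)$ chosen at the end of a later stage~$j$. Every $x\in\mathcal C$ lies in~$[D_j]$, so it agrees with a visible entry of~$r$ on its first~$l$ bits. That entry extends~$s_\Psi$ and gives the same value of $\Psi(\mu,\s,\cdot)$ as~$x$. In Case~2, all these values have the same first~$j$ bits. So $\Psi(M,G,\cdot)$ is constant on~$\mathcal C$, and $Y\le_\Tur M\oplus G$ by Lemma~\ref{lem:decode}. In Case~3, the values for distinct entries split. So $\Psi(M,G,x)\perp Y$ for all $x\in\mathcal C\setminus\{X\}$, and $X\le_\Tur M\oplus G\oplus Y$ by the same lemma.
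\end{proof}

\section{Proof of the main theorem}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
No DNC function is computable, so~(1) is the theorem of~\cite{KL}.

A degree computing a random real bounds two incomparable degrees, so it is neither~$\dg0$ nor minimal. Hence both steps in the chain $\emptyset\le_\Tur M\le_\Tur M\oplus X$ of Propositions~\ref{prop:rmin} and~\ref{prop:rcover} are strict. This gives~(2).

Every PA degree computes a random real, so no minimal degree is PA. Minimal degrees are array computable, so by Theorem~\ref{thm:lower} no $2$-minimal degree is PA. Hence all three steps in Proposition~\ref{prop:PA} are strict, and the degree of $M\oplus G\oplus X$ is a $3$-minimal PA degree. This gives~(3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The arguments of Sections~\ref{sec:lower} and~\ref{sec:PA} relativise to any oracle. So above every degree~$\dg a$ there is a chain of three successive minimal covers whose last term is PA relative to~$\dg a$. Starting from~$\dg0$ and repeating, we obtain $\seq{\dg a_n}$. The sets computable from some~$\dg a_n$ form a Scott set. A degree in this Scott set which is comparable with every~$\dg a_n$ lies in some interval $[\dg a_n,\dg a_{n+1}]$, and so is one of its endpoints. Thus the chain is maximal.
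\end{proof}

\end{document}
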